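\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.4ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Cr}{C_r^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inn}{int}

\title[A short construction of projections with prescribed trace]
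{A short construction of projections with prescribed trace in reduced group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Yu's theorem that every $r\in(0,1)$ is the
canonical trace of a projection in the reduced $C^*$-algebra of a finitely
generated group. This includes OpenAI's theorem that the reduced
Baum--Connes map need not be surjective. The earlier proofs pass through a
hyperbolic coned-off graph, a bound on simultaneous overlaps of relators,
and a rank estimate for cycle spaces. We replace these steps by counting
edges against one geodesic spanning tree.
\end{abstract}
\maketitle

\begingroup
\small
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

For a countable group $G$, the Baum--Connes conjecture \cite{BCH} predicts
that the assembly map
\[
 \mu_0^G\colon K_0^G(\underline EG)\longrightarrow K_0(\Cr(G))
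\]
is an isomorphism. Surjectivity can be tested with the canonical trace
$\tau_G(a)=\langle a\delta_1,\delta_1\rangle$, because this trace takes
only rational values on the image of $\mu_0^G$
(L\"uck \cite[Theorem~0.3]{Luck}). OpenAI \cite{OpenAI} found a projection
of irrational trace, and Yu \cite[Theorem~1.1]{Yu} showed that the trace
can be prescribed. We give a simpler proof of Yu's theorem.

\begin{theorem}\label{thm:main}
Let $0<r<1$. Then some finitely generated group $G_r$ admits a projection
$e_r\in\Cr(G_r)$ with $\tau_{G_r}(e_r)=r$.
\end{theorem}

\begin{corollary}\label{cor:BC}
If $r$ is irrational, then neither $\mu_0^{G_r}$ nor
$\mu_0^{G_r}\otimes\Q$ has the class of $e_r$ in its image.
\end{corollary}

Spectral projections of expanders underlie the counterexamples with
coefficients of Higson, Lafforgue, and Skandalis \cite{HLS}. Groups
containing expanders were constructed by Gromov \cite{Gromov} and, with
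isometric embeddings, by Osajda \cite{Osajda}. Austin \cite{Austin}
obtained irrational kernel dimensions from quotients of wreath products.
Li, Nowak, and Pooya \cite{LNP} proposed combining a spectral gap with
L\"uck's theorem.

The design of the group and of the operator below is that of
\cite{OpenAI}: expanders serve as relators, linear codes on their
translates define a compact group, and a local rule selects subgraphs of
the Cayley graph. The trace computation also comes from there. From
\cite{Yu} we take the use of one expander for each binary digit, codes of
prescribed dimension with values in $\Ftwo^m$, and the final product with
a cyclic group.

What is new is the treatment of the two difficult points, namely the
compatibility of the codes on different translates and the spectral gap.
In \cite{OpenAI,Yu} both depend on a theorem about simultaneous overlaps,
proved using diagrams with adjustable sides and the hyperbolicity of a
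coned-off graph. The gap further requires a decomposition of the cycle
space, a rank estimate for its subspaces, and a Cheeger inequality. We use
none of these. Each of the two points follows in a few lines from
Proposition~\ref{prop:cores}, which is an elementary consequence of
Greendlinger's lemma. To make this possible we take expanders of large
degree, and codes in which every word but one switches off half of the
vertices. Geodesic spanning trees of small-cancellation groups were used
earlier by Sledd \cite{Sledd}, to bound Assouad--Nagata dimension.

The proof of Theorem~\ref{thm:main} quotes the Lov\'asz local lemma, the
Ramanujan graphs of \cite{LPS}, the prime number theorem in arithmetic
progressions, and two basic facts of graphical small-cancellation theory
(Theorem~\ref{thm:standard}). We do not discuss the separate results of
\cite{Yu} on maximal assembly.

\subsection{Organization}
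Section~\ref{sec:strategy} outlines the argument.
Section~\ref{sec:label} labels the relator graphs, and
Section~\ref{sec:geometry} studies the spanning tree.
Sections~\ref{sec:data} and~\ref{sec:group} choose the expanders and the
codes and define the group. The gap is proved in Section~\ref{sec:gap} and
the trace is computed in Section~\ref{sec:trace}.
Section~\ref{sec:final} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:BC}.

\section{Strategy of the proof}\label{sec:strategy}

In this section, we describe the steps and fix the order of the choices.

\smallskip\noindent\emph{Step 1: expanders in a Cayley graph.}
Given a set $A$ of large integers, we construct a group $\Gamma$ whose
Cayley graph $X$ contains a $d$-regular expander $\Theta_k$ for each
$k\in A$. The translates of these graphs are called copies.

\smallskip\noindent\emph{Step 2: disjoint cores.}
Copies overlap. However, a geodesic spanning tree of $X$ singles out a
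core $P^\circ$ in each copy $P$, containing all but a fraction $4/d$ of its
vertices. The cores are disjoint, and every edge outside the tree lies
within one core.

\smallskip\noindent\emph{Step 3: a random subgraph.}
Linear conditions on the copies define a compact abelian group $\Omega$,
and each $\omega\in\Omega$ selects a subgraph $\cG_\omega$ of $X$. Because
the cores are large and disjoint, the conditions do not interfere with one
another. A given copy of $\Theta_k$ is then a component of $\cG_\omega$
with probability $2^{-k}$.

\smallskip\noindent\emph{Step 4: the gap and the trace.}
The rest of $\cG_\omega$ consists of a forest together with disjoint
subgraphs of expanders, each using at most half of the vertices of its
expander. Its adjacency operator has norm at most $d/2+4\sqrt d<d$. So $d$
is isolated in the spectrum, and the corresponding projection has trace
$\sum_{k\in A}2^{-k}$.

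\subsection{Order of the choices}
Throughout, $d=102$. The alphabet $S$ depends only on $d$, the integer $m$
depends on $S$, and the cutoff $K$ depends on $m$. The set
$A\subseteq\{K,K+1,\ldots\}$ is chosen last.

\section{Labeling the relator graphs}\label{sec:label}

In this section, we label a sequence of graphs so that a long path is
determined by its label. The use of the local lemma for this purpose is due
to Osajda \cite{Osajda}; see also \cite{EG} and \cite[Section~3]{Yu}.

A \emph{labeling} by a finite set $S$ assigns a letter of
$S^{\pm1}=S\sqcup S^{-1}$ to each oriented edge, with inverse letters on
opposite orientations. It is \emph{reduced} if no two edges leaving the
same vertex have the same letter. A path is \emph{immersed} if it does not
backtrack, and a \emph{cycle} is an embedded circle. We write $|\alpha|$
for the length of a path or cycle. For any other graph $P$, we use $P$ also
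for its vertex set and $|P|$ for its order.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables and finitely many
events, each event $B$ being determined by a nonempty set $D(B)$ of the
variables. Suppose that, for every variable $v$,
\[
 \sum_{B:\ v\in D(B)}2^{|D(B)|}\Pr(B)\le\frac12 .
\]
Then with positive probability none of the events occurs.
\end{lemma}
\begin{proof}
By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, it suffices to find
$x_B\in[0,1)$ with $\Pr(B)\le x_B\prod(1-x_{B'})$, where $B'$ runs over the
other events sharing a variable with $B$. Take $x_B=2^{|D(B)|}\Pr(B)$. The
product is at least
\[
 \prod_{v\in D(B)}\Bigl(1-\sum_{B':\ v\in D(B')}x_{B'}\Bigr)
 \ge2^{-|D(B)|}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:label}
There is a finite set $S$ with the following property. Let
$(\Theta_k)_{k\ge K}$ be finite connected simple $d$-regular graphs. Put
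$n_k=|\Theta_k|$ and $\ell_k=\lfloor\girth(\Theta_k)/8\rfloor$, and suppose
that
\begin{equation}\label{eq:sizes}
 n_k\le d^{24\ell_k}\quad(k\ge K),\qquad \sum_{k\ge K}n_k^{-2}\le\frac12 .
\end{equation}
Then $\bigsqcup_k\Theta_k$ has a reduced labeling by $S$ in which, for
every $k$, an immersed path of length at least $\ell_k$ in $\Theta_k$
shares its label with no other path in the disjoint union.
\end{proposition}
\begin{proof}
By \eqref{eq:sizes}, $\ell_k\ge1$ and $\ell_k\to\infty$. For this proof we
reorder the graphs so that $\ell_k$ is nondecreasing.

Put $M=d^{150}$. Each vertex $v$ will receive a color
\[
 c(v)=(c_0(v),c_1(v))\in\{0,\ldots,d^2\}\times\{1,\ldots,M\}.
\]
Choose $c_0$ greedily so that it separates vertices at distance one or two.
Let $S^{\pm1}$ be the set of ordered pairs of distinct colors, with
$(a,b)^{-1}=(b,a)$, and label the edge from $v$ to $v'$ by $(c(v),c(v'))$.
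This labeling is reduced for any choice of $c_1$.

Suppose $c_1$ has been defined on $\Theta_k$ for $k<j$, and choose its
values on $\Theta_j$ independently and uniformly. Let $k\le j$ and
$\ell=\ell_k$. Take paths $(v_0,\ldots,v_\ell)$ in $\Theta_j$ and
$(v'_0,\ldots,v'_\ell)$ in $\Theta_k$, each without repeated vertices, such
that $v_t\ne v'_t$ for all $t$. To this pair we attach the \emph{event of
type $k$} that $c_1(v_t)=c_1(v'_t)$ for all $t$.

This event involves at most $2\ell+2\le4\ell$ variables and has probability
at most $M^{-\ell/2}$. For $k<j$ the probability is $M^{-\ell-1}$. For
$k=j$, the equations divide the $N>\ell$ vertices involved into classes of
size at least two, on each of which $c_1$ must be constant. This has
probability at most $M^{-N/2}$.

A given vertex of $\Theta_j$ is involved in at most
$4\ell\cdot d^\ell\cdot n_kd^\ell$ events of type $k$: choose its position
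in the pair of paths, the rest of its own path, and the other path. Since
$4\ell\,2^{4\ell}\le64^\ell\le d^\ell$, the sum in Lemma~\ref{lem:LLL} is
at most
\[
 \sum_{k\le j}n_k\bigl(d^3M^{-1/2}\bigr)^{\ell_k}
 =\sum_{k\le j}n_kd^{-72\ell_k}\le\sum_{k\le j}n_k^{-2}\le\frac12 .
\]
We can therefore avoid all the events, and continue by induction on $j$.

In a reduced labeling, a path is immersed exactly when its label is freely
reduced. So it remains to consider immersed paths in $\Theta_j$ and
$\Theta_k$, with $k\le j$, having the same label of length at least
$\ell_k=\min\{\ell_j,\ell_k\}$. Their initial segments of length $\ell_k$
have no repeated vertices, by the girth bound, and carry the same colors.
As no event occurs, $v_t=v'_t$ for some $t$. Hence $j=k$, and the paths
coincide because the labeling is reduced.
\end{proof}

Fix such a labeling and a nonempty set $A\subseteq\{K,K+1,\ldots\}$. Let
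\[
 \Gamma=\langle S\mid\text{labels of cycles in }\Theta_k,\ k\in A\rangle .
\]
Its Cayley graph $X$ has one edge from $h$ to $hs$, labeled $s$, for each
$h\in\Gamma$ and $s\in S$. A \emph{piece} is a word that labels two
different paths in $\bigsqcup_{k\in A}\Theta_k$. A piece read along a cycle
of $\Theta_k$ has length less than $\ell_k\le\girth(\Theta_k)/8$. Thus the
graphical $C'(1/6)$ condition holds, and the following standard facts apply
\cite[Lemmas~2.15 and~2.4]{GS}. They go back to
\cite{Gromov,Ollivier,Gruber}. An \emph{arc} of a diagram is a maximal path
whose inner vertices have degree two.

\begin{theorem}\label{thm:standard}\leavevmode
\begin{enumerate}
\item For $k\in A$, every label-preserving map $\Theta_k\to X$ is an
isometric embedding.
\item Every word that is trivial in $\Gamma$ bounds a van Kampen diagram
over the presentation above in which the label of each interior arc is a
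piece.
\end{enumerate}
\end{theorem}

\section{A geodesic tree and the cores of the relator graphs}
\label{sec:geometry}

In this section, we prove the one geometric result that the construction
needs, Proposition~\ref{prop:cores}.

\subsection{Copies and Greendlinger's lemma}
A \emph{copy} $P$ of $\Theta_k$, for $k\in A$, is a label-preserving map
$\Theta_k\to X$. We identify it with its image and write $\ell_P=\ell_k$.
There is exactly one such map sending a given vertex of $\Theta_k$ to a
given vertex of $X$. Hence each vertex of $X$ lies in exactly $n_k$ copies
of $\Theta_k$. Moreover,
\begin{equation}\label{eq:share}
 \text{distinct copies $P,Q$ share no immersed path of length $\ell_P$.}
\end{equation}
Indeed, the two preimages of such a path would coincide by
Proposition~\ref{prop:label}, so the two maps would agree at a vertex.

The next lemma is Greendlinger's \cite[Chapter~V]{LS}. We include the usual
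Euler characteristic count, as in \cite{Strebel}.

\begin{lemma}\label{lem:green}
Let $\gamma$ be a cycle in $X$, regarded as a path from a vertex $z$ to
itself. Then some subpath $\alpha$ of $\gamma$ runs along a cycle $c$ of a
copy $P$ and satisfies $|\alpha|>|c|-3\ell_P$.
\end{lemma}
\begin{proof}
Fill $\gamma$ by a diagram as in Theorem~\ref{thm:standard}(ii), and map
its $1$-skeleton to $X$. The diagram is a disc because $\gamma$ is
embedded. By Theorem~\ref{thm:standard}(i), the boundary of each face maps
bijectively onto a cycle of some copy $P$. It has length at least
$8\ell_P$, and its interior arcs are shorter than $\ell_P$. If there is
only one face, take $\alpha=\gamma$.

Otherwise, suppose that there are $N_0$ vertices of degree at least three,
$N_1$ arcs, and $N_2$ faces. Let $\ext(f)$ and $\inn(f)$ count the exterior
and interior arcs of a face $f$. From $N_0-N_1+N_2=1$ and $3N_0\le2N_1$ we
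obtain
\[
 6\le6N_2-2N_1=\sum_f\bigl(6-2\ext(f)-\inn(f)\bigr).
\]
If $\ext(f)=0$, then $\inn(f)>8$. Also $\inn(f)\ge\ext(f)$, since every
exterior arc of $f$ is followed by an interior one. A positive summand
therefore has $\ext(f)=1$ and $1\le\inn(f)\le3$, and is at most $3$. So
there are at least two such faces. For one of them, $z$ is not an inner
vertex of the exterior arc. Take this arc as $\alpha$.
\end{proof}

\subsection{The cores}
Fix a copy $P_0$ and a vertex $o\in P_0$. For each vertex $x\ne o$ of $X$,
choose an edge from $x$ to a vertex closer to $o$. When $x\in P_0$, choose
an edge of $P_0$, as Theorem~\ref{thm:standard}(i) allows. These edges form
a spanning tree $\cT$ of $X$ in which the path from any vertex to $o$ is a
geodesic of $X$. Define the \emph{core} of a copy $P$ by
\[
 P^\circ=\{x\in P:\text{the path in $\cT$ from $x$ to $o$ begins with
 $\ell_P$ edges of $P$}\}.
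\]

\begin{proposition}\label{prop:cores}\leavevmode
\begin{enumerate}
\item The cores are pairwise disjoint, and $P^\circ\cap P_0=\varnothing$
for $P\ne P_0$.
\item Every edge of $X$ outside $\cT$ is an edge of some copy $P$ with both
endpoints in $P^\circ$.
\item Every copy $P$ satisfies $|P\setminus P^\circ|\le4|P|/d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $x\in P^\circ\cap Q^\circ$, the first $\min\{\ell_P,\ell_Q\}$ edges
of the path from $x$ to $o$ lie in both copies, so $P=Q$ by
\eqref{eq:share}. If $x\in P^\circ\cap P_0$, the whole path lies in $P_0$,
so $P=P_0$ for the same reason.

(ii) Let $e$ be an edge outside $\cT$, with endpoints $x$ and $y$. Let $z$
be the first common vertex of the paths in $\cT$ from $x$ and $y$ to $o$.
The segments $[z,x]$ and $[y,z]$ of $\cT$ are geodesics, and
$\gamma=[z,x]\,e\,[y,z]$ is a cycle. Take $\alpha$, $c$, and $P$ from
Lemma~\ref{lem:green}. Since $|c|\ge8\ell_P$,
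\[
 |\alpha|>|c|/2+\ell_P .
\]
A geodesic running along $c$ has length at most $|c|/2$, so $\alpha$ lies
in neither segment. Thus $\alpha=\alpha_1e\alpha_2$, where $\alpha_1$ is a
final part of $[z,x]$ and $\alpha_2$ is an initial part of $[y,z]$. Each
$\alpha_i$ has length at most $|c|/2$, so the other has length greater than
$\ell_P-1$. As $\alpha$ lies in $P$, this shows that $x,y\in P^\circ$.

(iii) At least $d|P\setminus P^\circ|/2$ edges of $P$ have an endpoint
outside $P^\circ$. Those in $\cT$ form a forest. By (ii), each of the
others is an edge of a copy $Q\ne P$ with both endpoints in $Q^\circ$, and
by (i), adjacent edges have the same $Q$. A cycle of such edges would lie
in both $P$ and $Q$, contrary to \eqref{eq:share}. So these edges also form
a forest. Two forests in $P$ have at most $2|P|$ edges in total, which
gives (iii).
\end{proof}

\section{Expanders and codes}\label{sec:data}

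In this section, we choose the graphs $\Theta_k$ and a space of functions
on each of them.

\subsection{The graphs}
Let $S$ be the set from Proposition~\ref{prop:label}. Choose an integer
$m\ge72$ with $\binom{2|S|}{d}+1\le2^{m/4}$, and put $E=\Ftwo^m$.

Apply the construction of Lubotzky, Phillips, and Sarnak
\cite[Theorems~3.4 and~4.1]{LPS} with the prime $101$. For every large
prime $q\equiv1\pmod{404}$, it gives a connected, simple, nonbipartite
$d$-regular Ramanujan graph $\Theta$ of order $n=q(q^2-1)/2$ and girth
$\sigma\ge2\log_{101}q$. In particular, if $\Pi$ is the orthogonal
projection onto the constant functions, then
\begin{equation}\label{eq:ramanujan}
 \|\Adj(\Theta)-d\,\Pi\|\le2\sqrt d .
\end{equation}
Once $\sigma\ge8$, we also have
$n\le q^3\le d^{3\sigma/2}\le d^{24\lfloor\sigma/8\rfloor}$.

By the prime number theorem in arithmetic progressions, the ratio of
consecutive orders tends to one. For every large $k$ we may therefore
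choose one of these graphs, $\Theta_k$, with
\begin{equation}\label{eq:k}
 mn_k/8\le k\le mn_k/4 .
\end{equation}
The same unlabeled graph may be chosen for several $k$. Take $K$ so large
that these choices are possible for $k\ge K$ and \eqref{eq:sizes} holds.
Label $(\Theta_k)_{k\ge K}$ by Proposition~\ref{prop:label}.

\subsection{The codes}
Assign distinct nonzero vectors $a_J\in E$ to the $d$-element subsets
$J\subseteq S^{\pm1}$, and call these vectors \emph{active}. Put
$\cL(a_J)=J$, and put $\cL(a)=\varnothing$ if $a$ is not active. Define
$w_k\in E^{\Theta_k}$ by $w_k(v)=a_J$, where $J$ is the set of labels of
the edges leaving $v$. Orthogonal complements refer to the $\Ftwo$-valued
form $\langle z,u\rangle=\sum_vz(v)\cdot u(v)$, and $\supp z$ is the set of
vertices at which $z$ is nonzero.

The next lemma is a Gilbert--Varshamov argument, like those in
\cite{OpenAI,Yu}. Those papers require each $u\ne w_k$ to differ from $w_k$
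at many vertices. We require it to be inactive at many vertices.

\begin{lemma}\label{lem:code}
For each $k\ge K$ there is a $k$-dimensional $\Ftwo$-subspace
$\cC_k\subseteq E^{\Theta_k}$ containing $w_k$ such that
\begin{enumerate}
\item every $u\in\cC_k\setminus\{w_k\}$ is active at no more than $n_k/2$
vertices;
\item every nonzero $z\in\cC_k^\perp$ satisfies $|\supp z|>n_k/12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $n=n_k$. Let $\cC_k$ be spanned by $w_k$ and independent uniformly
random functions $u_1,\ldots,u_{k-1}$. A linear combination of these $k$
functions that involves some $u_i$ is uniformly distributed. At a given
vertex it is active or zero with probability at most $2^{-3m/4}$. By
\eqref{eq:k}, the probability that some such combination is active or zero
at $n/2$ or more vertices is at most
\[
 2^k\,2^n\,2^{-3mn/8}\le2^{n-mn/8}\le2^{-8n}.
\]
Outside this event the $k$ functions are linearly independent and (i)
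holds, since the only other combinations are $0$ and $w_k\ne0$.

At most $2^n2^{mn/12}$ functions have support of size at most $n/12$. A
nonzero one is orthogonal to all the $u_i$ with probability $2^{1-k}$. By
\eqref{eq:k}, property (ii) fails with probability at most
$2^{1+n-mn/24}\le2^{1-2n}$. The two probabilities add up to less than one.
\end{proof}

\section{The compact group and the semidirect product}\label{sec:group}

In this section, we define the group $H$ and an element of its group ring.
Fix a nonempty set $A\subseteq\{K,K+1,\ldots\}$, with $\Gamma$ and $X$ as
in Section~\ref{sec:label}.

\subsection{Restrictions to a copy}
Transport $w_k$ and $\cC_k$ to each copy $P$ of $\Theta_k$, obtaining
$w_P\in\cC_P\subseteq E^P$. Let
\[
 \Omega=\{\omega\in E^\Gamma:\omega|_P\in\cC_P\text{ for all copies }P\}.
\]
This is a closed subgroup of $E^\Gamma$, invariant under the action
$(g\omega)(h)=\omega(g^{-1}h)$. Let $\mu$ be its Haar probability measure.
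Call $P$ \emph{complete} for $\omega$ if $\omega|_P=w_P$.

\begin{lemma}\label{lem:marginal}
A given copy $P_0$ of $\Theta_k$ is complete with probability $2^{-k}$.
\end{lemma}
\begin{proof}
View each $E^P$ as a subspace of the space $E^{(\Gamma)}$ of finitely
supported functions, and let $W=\sum_{P\ne P_0}\cC_P^\perp$. We claim that
$W\cap E^{P_0}=0$.

If not, some sum $\sum_{P\in\cF}z_P$ is supported in $P_0$, where $\cF$ is
a nonempty finite set of copies other than $P_0$ and
$0\ne z_P\in\cC_P^\perp$. Form the cores using a root in $P_0$. A vertex
$x\in P^\circ\cap\supp z_P$ lies outside $P_0$, so $z_P(x)$ must be
canceled. Hence $x$ belongs to another copy $Q\in\cF$, and
$x\in Q\setminus Q^\circ$ because cores are disjoint. The disjoint sets
$P^\circ\cap\supp z_P$ thus all lie in
$\bigcup_{Q\in\cF}(Q\setminus Q^\circ)$. By
Proposition~\ref{prop:cores}(iii),
\[
 \sum_{P\in\cF}|\supp z_P|\le2\sum_{P\in\cF}|P\setminus P^\circ|
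 \le\frac8d\sum_{P\in\cF}|P| .
\]
As $8/d<1/12$, this contradicts Lemma~\ref{lem:code}(ii).

Let $u\in\cC_{P_0}$. By the claim, some linear functional on $E^{(\Gamma)}$
vanishes on $W$ and equals $\langle\,\cdot\,,u\rangle$ on $E^{P_0}$. It has
the form $\langle\,\cdot\,,\omega\rangle$ with $\omega\in E^\Gamma$. Then
$\omega|_{P_0}=u$, and $\omega|_P\in\cC_P^{\perp\perp}=\cC_P$ for
$P\ne P_0$. So the restriction homomorphism $\Omega\to\cC_{P_0}$ is onto,
and it carries $\mu$ to the uniform measure on a group of order $2^k$.
\end{proof}

\subsection{The group \texorpdfstring{$H$}{H} and the adjacency operator}
Let $V$ be the character group of $\Omega$, and put $H=V\rtimes\Gamma$.
Characters of $\Omega$ extend to $E^\Gamma$, so $V$ is an equivariant
quotient of $E^{(\Gamma)}$. Hence $H$ is a quotient of the wreath product
$E\wr\Gamma$, and is finitely generated.

Let $\chi\in V$ and $g\in\Gamma$ act on $L^2(\Omega,\mu;\ell^2(\Gamma))$ by
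\[
 (\chi\xi)(\omega,h)=\chi(h^{-1}\omega)\,\xi(\omega,h),\qquad
 (u_g\xi)(\omega,h)=\xi(\omega,hg).
\]
This defines a unitary representation of $H$. The element $\chi u_g$ sends
the constant function $\xi_0\colon\omega\mapsto\delta_1$ to
$\omega\mapsto\chi(g\omega)\delta_{g^{-1}}$, and these vectors form an
orthonormal basis indexed by $H$. The representation is therefore the
regular one. We let $\Cr(H)$ act through it, so that
$\tau_H(a)=\langle a\xi_0,\xi_0\rangle$.

For $\omega\in\Omega$, let $\cG_\omega$ be the spanning subgraph of $X$
that contains the edge labeled $s\in S^{\pm1}$ from $h$ to $hs$ if and only
if
\[
 s\in\cL(\omega(h))\quad\text{and}\quad s^{-1}\in\cL(\omega(hs)).
\]
Its degrees are at most $d$, and $\omega$ is active at both ends of each of
its edges. Let $F_s(\omega)$ be the indicator of the displayed condition
for $h=1$. It depends on finitely many coordinates, so it is a finite
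linear combination of characters. Thus
\[
 T=\sum_{s\in S^{\pm1}}F_su_s
\]
belongs to $\C[H]$, and
\begin{equation}\label{eq:fiber}
 (T\xi)(\omega)=\Adj(\cG_\omega)\,\xi(\omega).
\end{equation}
In particular, $T$ is self-adjoint and $\|T\|\le d$.

If $P$ is complete for $\omega$, the edges of $\cG_\omega$ at a vertex of
$P$ are exactly those of $P$. So $P$ is a connected component of
$\cG_\omega$. By \eqref{eq:share}, distinct complete copies are distinct
components, and hence are disjoint.

\section{The spectral gap}\label{sec:gap}

In this section, we bound the adjacency operator away from the complete
copies.

\begin{proposition}\label{prop:gap}
Let $\omega\in\Omega$, and let $\cG'$ be the graph obtained from
$\cG_\omega$ by removing the complete copies. Then
\[
 \|\Adj(\cG')\|\le d/2+4\sqrt d<92 .
\]
\end{proposition}
\begin{proof}
Fix a tree $\cT$ as in Section~\ref{sec:geometry}. Write
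$\Adj(\cG')=A_1+A_2$, where $A_1$ comes from the edges in $\cT$ and $A_2$
from the others.

Put $(R\xi)(x)=\xi(y)$ if the first edge $xy$ of the path in $\cT$ from $x$
to $o$ belongs to $\cG'$, and put $(R\xi)(x)=0$ otherwise. Each $y$ arises
from at most $d$ vertices $x$, so $\|R\|\le\sqrt d$. Since $A_1=R+R^*$, we
get $\|A_1\|\le2\sqrt d$.

For a copy $P$ that is not complete, let $B_P$ be the set of vertices of
$P^\circ$ at which $\omega$ is active. These sets are disjoint, and
$|B_P|\le|P|/2$ by Lemma~\ref{lem:code}(i). By
Proposition~\ref{prop:cores}(ii), every edge of $\cG'$ outside $\cT$ is an
edge of such a copy $P$ with both endpoints in $B_P$. Apart from a zero
summand, $A_2$ is therefore a direct sum of nonnegative matrices, each
bounded entrywise by the corresponding $1_{B_P}\Adj(P)1_{B_P}$. By
\eqref{eq:ramanujan},
\[
 \|1_{B_P}\Adj(P)1_{B_P}\|\le d\,\|1_{B_P}\Pi1_{B_P}\|+2\sqrt d
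 =d\,\frac{|B_P|}{|P|}+2\sqrt d .
\]
Hence $\|A_2\|\le d/2+2\sqrt d$. Finally, $51+4\sqrt{102}<92$.
\end{proof}

\section{The trace of the spectral projection}\label{sec:trace}

In this section, we obtain the projection by continuous functional
calculus. Choose a continuous real function $f$ on $[-d,d]$ with $f=0$ on
$[-d,92]$ and $f(d)=1$.

\begin{proposition}\label{prop:trace}
The element $b=f(T)\in\Cr(H)$ is a projection, and
\[
 \tau_H(b)=\sum_{k\in A}2^{-k}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:fiber} and polynomial approximation, $b$ acts over $\omega$ as
$b_\omega=f(\Adj(\cG_\omega))$. By Proposition~\ref{prop:gap}, $b_\omega$
is zero away from the complete copies. By \eqref{eq:ramanujan}, on each
complete copy it is the projection onto the constants. So every $b_\omega$
is a projection, and hence so is $b$.

The coefficient $\langle b_\omega\delta_1,\delta_1\rangle$ equals $1/|P|$
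if the identity lies in a complete copy $P$, which is then unique, and is
zero otherwise. The identity lies in $n_k$ copies of $\Theta_k$. By
Lemma~\ref{lem:marginal},
\[
 \tau_H(b)=\int_\Omega\langle b_\omega\delta_1,\delta_1\rangle\,d\mu
 =\sum_{P\ni1}\frac{\mu\{\omega:\omega|_P=w_P\}}{|P|}
 =\sum_{k\in A}n_k\,\frac{2^{-k}}{n_k}.\qedhere
\]
\end{proof}

\section{Realizing every trace value}\label{sec:final}

In this section, we pass from small traces to arbitrary ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose integers $a\ge0$ and $N\ge1$ such that $a/N$ is less than $r$, and
so close to $r$ that
\[
 0<t:=\frac{r-a/N}{1-a/N}<2^{1-K}.
\]
A binary expansion gives $t=\sum_{k\in A}2^{-k}$ for a nonempty set
$A\subseteq\{K,K+1,\ldots\}$. Proposition~\ref{prop:trace} provides a
finitely generated group $H$ and a projection $b\in\Cr(H)$ of trace $t$.

Let $C_N$ be the cyclic group of order $N$. The canonical trace on
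$\Cr(C_N)\cong\C^N$ is the average of the coordinates, so this algebra has
a projection $p$ of trace $a/N$. Put $G_r=C_N\times H$ and
\[
 e_r=p\otimes1+(1-p)\otimes b\in\Cr(C_N)\otimes\Cr(H)=\Cr(G_r).
\]
The two summands are orthogonal projections, so $e_r$ is a projection. Its
trace is $a/N+(1-a/N)t=r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BC}]
The trace induces a $\Q$-linear map $K_0(\Cr(G_r))\otimes\Q\to\mathbb R$.
By L\"uck's theorem it is rational on the image of $\mu_0^{G_r}$, and hence
on the rational span of that image. Its value on the class of $e_r$ is $r$.
\end{proof}

\end{document}
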